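# Minimax sample sizes in identity testing under label mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** A known distribution on $n$ symbols is sampled after an unknown relabeling, and one must decide whether the relabeling has moved it by at most $\tau$ or by more than $\varepsilon$ in total variation. The known bounds on the required sample size, due to Canonne and Wimmer, differ by a factor $\varepsilon^{-2}$ when $\tau=0$ and by a power of $n$ when $\tau>0$. We close both gaps. For $\tau=0$ and all $\varepsilon\le1/2$, the minimax sample size has order $\varepsilon^{-4}\log^2(1+\varepsilon n^{1/4})$. For all fixed $0<\tau<\varepsilon<1$, it has order $n/\log n$. We also locate the phase transition between these regimes. If $\varepsilon$ is fixed and $\tau=a/\log n$, the sample size has order $\log^2n$ for $a<L(\varepsilon)$ and equals $n^{1-L(\varepsilon)/a+o(1)}$ for $a\ge L(\varepsilon)$, where $L$ is Vajda's sharp form of the Pinsker bound. The results extend to doubly stochastic labeling errors and give a bound for certifying quantum states under unital noise.

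## 1. Introduction

### 1.1 The Statistical Problem of Label Mismatch

Let $q$ be a known distribution on $\{1,\dots,n\}$, and suppose that independent observations are drawn from an unknown distribution $p$. Deciding whether $p=q$ or $p$ is $\varepsilon$-far from $q$ in total variation takes on the order of $\sqrt n/\varepsilon^2$ observations (Paninski, 2008; Valiant and Valiant, 2017). If distributions close to $q$ must also be accepted, the dependence on $n$ rises to $n/\log n$ (Valiant and Valiant, 2011a,b).

Canonne and Wimmer (2021) asked what happens when $p$ is promised to be a permutation of $q$. The classical lower bounds then say nothing, because they take $q$ uniform and so leave no alternative. Canonne and Wimmer showed that $\log^2n$ is the right order for exact identity at fixed $\varepsilon$, and that tolerant testing needs polynomially many observations. Their bounds determine neither the power of $\varepsilon$ in the first problem nor the power of $n$ in the second. To our knowledge, these bounds have not been improved.

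### 1.2 A Motivating Example: Checking a Matching of Labels

Suppose that a categorical variable is moved between two databases through a table matching old codes to new ones. The old frequencies are known, and a faulty table permutes them. One would like to validate the table from a few new records. Confusing two rare codes, or two codes of almost equal frequency, barely changes the distribution, so a useful check should tolerate small discrepancies. We determine how much tolerance can be allowed before the check becomes expensive.

### 1.3 Main Contributions

The table compares our results with those of Canonne and Wimmer (2021). Constant factors are omitted, and the ranges of the parameters are given in Section 4.

| Tolerance | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| $\tau=0$ | $\varepsilon^{-2}\log^2n$ | $\varepsilon^{-4}\log^2n$ | $\varepsilon^{-4}\log^2(1+\varepsilon n^{1/4})$ |
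| fixed $\tau>0$ and gap $\delta=\varepsilon-\tau$ | $n^{1-O(1/\log(1/\delta))}$ | $n/\log n$ | $n/\log n$ |
| $\tau=\varepsilon/A$, fixed $A>1$ | $\sqrt{n}$ | $n/(\varepsilon^2\log n)$ | $n/(\varepsilon^2\log n)$ |
| $\tau=a/\log n$, fixed $\varepsilon$ | $n^{1/2-O(1/a)}$ | $\log^2n$ for small $a$, otherwise $n/\log n$ | $n^{(1-L(\varepsilon)/a)_++o(1)}$ |

Our test uses a sum of truncated logarithms. A sum $\sum_i\Phi(p_i)$ does not depend on the permutation, and cancelling it turns the mean of the statistic into a sum of nonnegative convexity gaps. Collier and Dalalyan (2016) use a cancellation of this kind, together with the concavity of the logarithm, to analyze a matching estimator. That cross-entropy controls total variation when the entropy does not decrease was observed by Bouland et al. (2019). The truncation is what gives the optimal tolerance.

The lower bounds move mass along geometrically spaced probability levels, an idea of Canonne and Wimmer. We use finer levels, a tapered profile and jumps that are extremal for Pinsker's inequality. The main new step is a reduction (Lemma 10). It turns a permutation that nearly preserves the mass of each level into a hard tolerant problem. The reduction matches moments by duality, as in Lepski et al. (1999), Wu and Yang (2016) and Canonne et al. (2022). Their priors have independent coordinates, whereas ours must be supported on the permutations of one vector.

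### 1.4 Plan of the Paper

Section 2 sets up the problem, Section 3 defines the tests, and Section 4 states the upper and lower bounds. Section 5 treats more general errors, and Section 6 lists what remains open. The theorems are proved in Section 7 and the lemmas in Section 8.

## 2. Notation and Problem Formulation

Throughout, $n\ge2$ and logarithms are natural. We write $d(p,q)=\frac12\|p-q\|_1$, and $\Pi(q)$ is the set of distributions obtained by permuting the coordinates of $q$. The letters $c,C$ denote positive constants that may change from line to line.

For $0\le\tau<\varepsilon<1$, consider the hypotheses
$$
H_0:\ p\in\Pi(q),\ d(p,q)\le\tau,\qquad\qquad H_1:\ p\in\Pi(q),\ d(p,q)>\varepsilon .
$$
The *minimax sample size* $N(n,\tau,\varepsilon)$ is the least $m$ such that, for every $q$ on $n$ symbols, some test based on $m$ independent draws from $p$ errs with probability at most $1/3$ under each hypothesis. It is nondecreasing in $\tau$ and nonincreasing in $\varepsilon$. It is also nondecreasing in $n$, since one can add symbols of probability zero. We set
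$$
N_0(n,\varepsilon)=\varepsilon^{-4}\log^2(1+\varepsilon n^{1/4}),\qquad \rho=\tau/\varepsilon^2 .
$$

Let $\mathrm{kl}(u,s)=u\log\frac us+(1-u)\log\frac{1-u}{1-s}$ and
$$
L(\varepsilon)=\inf_{0<s<1-\varepsilon}\mathrm{kl}(s+\varepsilon,s).
$$
This is the smallest Kullback–Leibler divergence compatible with total variation $\varepsilon$ (Vajda, 1970; Fedotov et al., 2003). Since $\mathrm{kl}$ is jointly convex, $L$ is convex, and $L(0)=0$. Hence $L$ is continuous on $(0,1)$ and $L(\varepsilon)/\varepsilon$ is nondecreasing. Pinsker's inequality gives $L(\varepsilon)\ge2\varepsilon^2$. Letting $s\to1/2$ gives $L(\varepsilon)\le4\varepsilon^2$ for $\varepsilon\le1/2$.

We use two results that need no promise. In both, $q$ is a known distribution on $K\ge2$ symbols, $p$ is arbitrary, and the error probability is at most $1/10$.

- **(F1)** For $\varepsilon\le1/2$ and $\tau\le\varepsilon/2$, one can distinguish $d(p,q)\le\tau$ from $d(p,q)>\varepsilon$ with $O(\sqrt K/\varepsilon^2+K\rho+K\rho^2)$ observations. Canonne et al. (2022, Section 2) prove this when $\tau/\varepsilon$ is below an absolute constant. Otherwise the empirical distribution suffices, since it needs $O(K/\varepsilon^2)$ observations.
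- **(F2)** For $1/K\le\delta\le1$, one can estimate $d(p,q)$ within $\delta$ from $O(K/(\delta^2\log K))$ observations (Jiao et al., 2018, Theorem 2; see also Valiant and Valiant, 2011b). In particular, any fixed accuracy costs $O(K/\log K)$.

## 3. Testing Procedures

The procedure has two parameters, $\eta\in(0,1)$ and $K\in[1,n]$. It runs two tests and rejects if either one rejects.

The first test looks at the heavy symbols $H=\{i:q_i>1/K\}$. Merging all other symbols into one gives distributions $p^H,q^H$ on at most $K+1$ symbols. The *heavy-symbol test* uses (F1) or (F2) to distinguish $d(p^H,q^H)\le\tau$ from $d(p^H,q^H)>\eta\varepsilon$.

The second test uses the promise. Put
$$
R=e^{1+L(\varepsilon)/\varepsilon},\qquad b=R\Big(\frac1K+\frac\eta n\Big),\qquad w_i=\log\min\Big\{q_i+\frac\eta n,\ b\Big\}.
$$
The weights $w_i$ lie in an interval of length at most
$$
\Lambda=\log\frac{2Rn}{\eta K}.
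$$
Given observations $X_1,\dots,X_m$, the *logarithmic score test* rejects when
$$
\sum_{i=1}^nq_iw_i-\frac1m\sum_{t=1}^mw_{X_t}>\frac{\tau\Lambda+\ell}2,\qquad\text{where}\quad \ell=L\Big(\frac{1-\eta}{1+\eta}\,\varepsilon\Big).
$$
It takes $O(n+m)$ operations and involves no search over permutations. Increasing $K$ shortens the range of the weights, which makes the score more tolerant. It also makes the heavy-symbol test more expensive.

## 4. Performance of the Tests

### 4.1 Exact Identity

We begin with $\tau=0$.

**Theorem 1.** *There is an absolute constant $C$ such that $N(n,0,\varepsilon)\le CN_0(n,\varepsilon)$ for all $n\ge2$ and $0<\varepsilon<1$.*

This bound has two regimes. For $\varepsilon\le n^{-1/4}$ it has order $\sqrt n/\varepsilon^2$, as without the promise. For larger $\varepsilon$ it has order $\varepsilon^{-4}\log^2(2+n\varepsilon^4)$, which refines the logarithm in the bound of Canonne and Wimmer. Both regimes are optimal.

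**Theorem 2.** *There is an absolute constant $c>0$ such that $N(n,0,\varepsilon)\ge c(1-\varepsilon)^4N_0(n,\varepsilon)$ for all $n\ge2$ and $0<\varepsilon<1$.*

In particular, the fourth power of $1/\varepsilon$ cannot be avoided when $\varepsilon\ge n^{-1/4}$.

### 4.2 Tolerant Testing

Each of the next two theorems has two parts. Part (a) fixes $\varepsilon$ and gives the sharp constant in the exponent. Part (b) is uniform in $\varepsilon$.

**Theorem 3.** *(a) Let $\varepsilon,\theta\in(0,1)$. There is $C=C(\varepsilon,\theta)$ such that, for all $n\ge2$ and $0<\tau\le(1-\theta)\varepsilon$,*
$$
N(n,\tau,\varepsilon)\le C\Big(\log^2n+\frac n{\log n}\,e^{-(1-\theta)L(\varepsilon)/\tau}\Big).
$$
*(b) There is an absolute constant $C$ such that, for all $n\ge2$, $0<\varepsilon\le1/2$ and $0\le\tau\le\varepsilon/2$,*
$$
N(n,\tau,\varepsilon)\le C\big(N_0(n,\varepsilon)+n\rho^2e^{-1/(8\rho)}\big),
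$$
*where the last term is zero if $\tau=0$.*

**Theorem 4.** *(a) Let $\varepsilon,\theta\in(0,1)$. There is $c=c(\varepsilon,\theta)>0$ such that, for all $n\ge2$ and $0<\tau<\varepsilon$,*
$$
N(n,\tau,\varepsilon)\ge c\Big(\log^2n+\frac n{\log n}\,e^{-(1+\theta)L(\varepsilon)/\tau}\Big).
$$
*(b) There are absolute constants $c,C>0$ such that, whenever $n^{-1/10}\le\varepsilon\le1/2$ and $0<\tau\le\varepsilon/2$,*
$$
N(n,\tau,\varepsilon)\ge c\Big(N_0(n,\varepsilon)+\frac{n\rho^2}{\log n}\,e^{-C/\rho}\Big).
$$

**Corollary 5.**

1. *For fixed $0<\tau<\varepsilon<1$, we have $N(n,\tau,\varepsilon)\asymp n/\log n$.*
2. *For fixed $A>1$, we have $N(n,\varepsilon/A,\varepsilon)\asymp n/(\varepsilon^2\log n)$, uniformly in $n^{-1/10}\le\varepsilon\le1/2$.*
3. *For fixed $\varepsilon\in(0,1)$ and $a>0$, as $n\to\infty$, the sample size $N(n,a/\log n,\varepsilon)$ has order $\log^2n$ if $a<L(\varepsilon)$. It equals $n^{1-L(\varepsilon)/a+o(1)}$ otherwise.*

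The first and third claims follow from parts (a). The second follows from Theorem 4(b), monotonicity in $\tau$ and (F2). It shows that, in the worst case, knowing all the probabilities of $p$ up to their order does not help to estimate $d(p,q)$.

Canonne and Wimmer remark that their test tolerates a distance of order $\varepsilon/\log n$. That remark has to be read for fixed $\varepsilon$. Indeed, for $\varepsilon=1/\log n$ this tolerance makes $\rho$ constant, and Theorem 4(b) then requires on the order of $n/\log n$ observations. The uniform scale is $\varepsilon^2/\log n$.

## 5. Extensions

### 5.1 Doubly Stochastic Errors

Suppose we know only that $p=Pq$ for some doubly stochastic matrix $P$. This happens when the relabeling is drawn afresh for each observation. The promise enters the upper bounds only through identity (4) below. By Jensen's inequality, $\sum_i\Phi(p_i+\eta/n)\le\sum_i\Phi(q_i+\eta/n)$ for convex $\Phi$. So (4) holds with "$\ge$" in place of "$=$", which is all the proof uses. The lower bounds carry over because the model is larger. Theorems 1–4 and Corollary 5 therefore hold unchanged.

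### 5.2 Quantum States

Certifying a mixed state in dimension $n$ takes on the order of $n/\varepsilon^2$ copies in the worst case (O'Donnell and Wright, 2015; Bădescu et al., 2019). When the error is a unital channel, for instance an unwanted unitary, the cost is quadratic in the number of qubits. Here $d$ denotes trace distance.

**Theorem 6.** *Let $\sigma$ be a known density matrix on $\mathbb C^n$, and let $\varrho$ be its image under an unknown unital channel. Then $O(\varepsilon^{-4}\log^2n)$ copies of $\varrho$, measured separately, suffice to distinguish $d(\varrho,\sigma)\le\varepsilon^2/(2\log(n+1))$ from $d(\varrho,\sigma)>\varepsilon$. For $n^{-1/5}\le\varepsilon\le1/2$, this order is necessary for some $\sigma$, even with unitary errors, zero tolerance and collective measurements.*

## 6. Conclusion and Future Work

We have determined the minimax sample size for exact identity under label mismatch, up to constants. For tolerant testing at a fixed distance, we have found its order at constant tolerance and its exponent throughout the transition.

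Some finer questions remain. When $\varepsilon$ varies with $n$, the bounds in parts (b) differ by a factor $\log n$ and by the constant in the exponential. Theorem 4(b) is proved only for $\varepsilon\ge n^{-1/10}$. It would also be useful to know the sample size for each individual $q$.

## 7. Proofs of the Theorems

Theorem 1 is essentially a special case of Theorem 3, so we prove the latter first. The lemmas stated here are proved in Section 8.

### Proof of Theorem 3

The mean of the score statistic is $S(p)=\sum_i(q_i-p_i)w_i$, and clearly $S(p)\le\Lambda\,d(p,q)$.

**Lemma 7.** *If $p\in\Pi(q)$, $d(p,q)>\varepsilon$ and $d(p^H,q^H)\le\eta\varepsilon$, then $S(p)\ge\ell$.*

Under $H_0$ we have $d(p^H,q^H)\le\tau$ and $S(p)\le\tau\Lambda$. Under $H_1$ we have $d(p^H,q^H)>\eta\varepsilon$ or $S(p)\ge\ell$. Suppose that $\tau\Lambda<\ell$ and $\tau\le\eta\varepsilon/2$. Then Hoeffding's inequality gives
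$$
N(n,\tau,\varepsilon)\le \frac{C\Lambda^2}{(\ell-\tau\Lambda)^2}+\text{(cost of the heavy-symbol test)}.\tag{1}
$$

**Part (a).** Constants may depend on $\varepsilon$ and $\theta$. Choose $\eta$ so that $\ell\ge(1-\theta/4)L(\varepsilon)$, and put
$$
u=L(\varepsilon)/\tau,\qquad K=\max\big\{1,\ (2R/\eta)\,n\,e^{-(1-\theta/2)u}\big\}.
$$
If $K>n$ or $\tau>\eta\varepsilon/2$, then $u\le C$. The claim then follows from (F2) on the whole alphabet, since $\varepsilon-\tau\ge\theta\varepsilon$.

Otherwise, $\Lambda\le(1-\theta/2)u$ and $\Lambda\le C\log n$. Thus $\ell-\tau\Lambda\ge\theta L(\varepsilon)/4$, and the first term of (1) is $O(\log^2n)$. By (F2), the second is $O(K/\log(2+K))$. If $K>1$, then $\log n\le\log K+u\le(1+u)\log(2+K)$, and so
$$
\frac K{\log(2+K)}\le C(1+u)\frac n{\log n}\,e^{-(1-\theta/2)u}\le C\frac n{\log n}\,e^{-(1-\theta)u}.
$$

**Part (b).** If $n\varepsilon^4\le1$, then $n\le\sqrt n/\varepsilon^2\le CN_0$. If $n\varepsilon^4>1$, then $\sqrt n/\varepsilon^2\le n$. Hence (F1) on the whole alphabet proves the claim when $\rho\ge1/20$ or $n\varepsilon^4\le1$.

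In the remaining case, take
$$
\eta=1/3,\qquad K=\max\{\varepsilon^{-4},\ ne^{5-1/(4\rho)}\}\in[1,n].
$$
Then $\ell\ge\varepsilon^2/2$ and $\tau\le\varepsilon/40$. Since $R\le e^3$, we have
$$
\Lambda\le5+\log(n/K)\le\min\{1/(4\rho),\ 5+\log(n\varepsilon^4)\}.
$$
So $\tau\Lambda\le\varepsilon^2/4$, and the first term of (1) is $O(N_0)$. By (F1), the second is $O(\sqrt K/\varepsilon^2+K)=O(K)$. Finally, $\varepsilon^{-4}\le CN_0$ and $e^{-1/(4\rho)}\le C\rho^2e^{-1/(8\rho)}$. ∎

### Proof of Theorem 1

For $\varepsilon\le1/2$, take $\tau=0$ in Theorem 3(b). For larger $\varepsilon$, use $N(n,0,\varepsilon)\le N(n,0,1/2)$ and $N_0(n,1/2)\le16N_0(n,\varepsilon)$. ∎

### Proof of Theorem 2

Call $(x,y)$ a *rearranged pair* if $x$ is a finite vector with entries in $(0,1]$ and $y$ is a permutation of $x$. Let $v_1,\dots,v_J$ be the distinct entries of $x$. The sets $B_j=\{i:x_i=v_j\}$ are its *levels*. Define
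$$
Z=\sum_ix_i,\qquad \mu_j=\sum_{i\in B_j}(y_i-x_i),
$$
$$
D=\frac{\|x-y\|_1}{2Z},\qquad \bar D=\frac1{2Z}\sum_j|\mu_j|,\qquad \chi=\frac1Z\sum_j\frac{\mu_j^2}{v_j|B_j|}.
$$
Thus $D$ is the distance between $x/Z$ and $y/Z$, while $\bar D$ is the part of it that can be seen from the masses of the levels. By Cauchy–Schwarz, $2\bar D\le\sqrt\chi$.

**Lemma 8.** *Let $\beta>0$, and let $M\ge1$ be an integer with $8M^3(1+\beta)^M\le n$. There is a rearranged pair of length at most $n/2$, with $M+1$ levels and entries in $[(1+\beta)^{-M},1]$, such that*
$$
|y_i-x_i|\le\beta x_i,\qquad D=\frac\beta{2+\beta},\qquad Z\ge\frac{cn}{(1+\beta)^M},\qquad\chi\le\frac{C\beta^2}{M^2}.
$$
*The constants are absolute.*

**Lemma 9.** *Suppose that a rearranged pair of length at most $n$ satisfies $|y_i-x_i|\le\beta x_i$ for all $i$, and that $D>\varepsilon$. Then $N(n,0,\varepsilon)\ge c\min\{1/\chi,\sqrt Z/\beta^2\}$ for an absolute constant $c>0$.*

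Take $\beta=3\varepsilon/(1-\varepsilon)$, so that $\beta/(2+\beta)=3\varepsilon/(2+\varepsilon)>\varepsilon$. Put $u=\beta n^{1/4}$. It suffices to prove
$$
N(n,0,\varepsilon)\ge c\beta^{-4}\log^2(1+u).\tag{2}
$$
Lemma 9, applied to $x=(1,(1+\beta)^{-1})$ and its transposition, gives $N\ge c/\beta^2$. This proves (2) if $n<8^4$ or $\log(1+u)<\beta$.

Otherwise, let $M=\lfloor\beta^{-1}\log(1+u)\rfloor\ge1$. Then $(1+\beta)^M\le1+u$. Since $\log(1+u)\le u/\sqrt{1+u}$,
$$
M^3(1+\beta)^M\le n^{3/4}\,\frac{(1+u)\log^3(1+u)}{u^3}\le n^{3/4}\le\frac n8 .
$$
So Lemma 8 applies, and its pair satisfies
$$
\frac1\chi\ge\frac{c\log^2(1+u)}{\beta^4},\qquad \frac{\sqrt Z}{\beta^2}\ge\frac{c\,u^2}{\beta^4\sqrt{1+u}}\ge\frac{c\log^2(1+u)}{\beta^4}.
$$
Lemma 9 now gives (2). ∎

### Proof of Theorem 4

In both parts, the first term comes from Theorem 2. In proving the second term we may assume that $n$ is large, since for bounded $n$ that term is bounded and $N\ge1$. The next lemma says that a tolerance slightly above $\bar D$ is enough to hide the whole distance $D$.

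**Lemma 10.** *For $\theta,\gamma\in(0,1)$ there are $c>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let a rearranged pair have length at most $n/2$, $J$ levels and entries in $[1-W,1]$, where $0<W\le1$. Let $t\in[\bar D,1]$ satisfy $tZ\ge J^6n^\gamma$. If*
$$
(1+\theta)t\le\tau<\varepsilon<(1-\theta)D-2t,
$$
*then $N(n,\tau,\varepsilon)\ge cZ/(W^2\log n)$.*

**Part (a).** We need a pair for which $\bar D$ is nearly as small as possible.

**Lemma 11.** *For $\varepsilon,\theta\in(0,1)$ there are $\varepsilon'>\varepsilon$ and $\xi,C>0$ with the following property. For all integers $M\ge1$ and $n\ge CMe^{M\xi}$, there is a rearranged pair of length at most $n/2$ with*
$$
J\le M+C,\qquad D=\varepsilon',\qquad Z\ge\frac{ne^{-M\xi}}C,\qquad\bar D\le\frac{(1+\theta)L(\varepsilon)}{M\xi}.
$$

Apply Lemma 11 with $\theta/5$ in place of $\theta$. Choose $\theta'\in(0,\theta/5]$ and $\tau_0\in(0,\varepsilon)$ such that $(1-\theta')\varepsilon'-2\tau_0>\varepsilon$. The claim at $\tau_0$ gives $N\ge cn/\log n$ for all larger $\tau$, so assume $\tau\le\tau_0$. Put $u=L(\varepsilon)/\tau$. We may also assume $e^{(1+\theta)u}\le n$, since otherwise the second term is bounded.

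Take $t=\tau/(1+\theta')$ and $M=\lceil(1+\theta/2)u/\xi\rceil$. Then $M$ and $1/t$ are $O(\log n)$, and $e^{M\xi}\le Cn^{1-\theta/4}$. Lemma 11 therefore supplies a pair with $Z\ge cn^{\theta/4}$. Since $(1+\theta/5)^2\le1+\theta/2$, it satisfies $\bar D\le t$. Lemma 10, with $\theta'$, $\gamma=\theta/8$ and $W=1$, gives
$$
N(n,\tau,\varepsilon)\ge\frac{cZ}{\log n}\ge\frac{cn}{\log n}\,e^{-(1+\theta/2)u}.
$$

**Part (b).** We use Lemma 8 with $\beta=3\varepsilon/(1-\varepsilon)\le6\varepsilon$, so that $D\ge6\varepsilon/5$. Put $t=\tau/20$ and $M=\lceil C_1\varepsilon/\tau\rceil$. Choose the absolute constant $C_1\ge1$ so large that the bound on $\chi$ gives $\bar D\le t$. Then $M\beta\le C_2/\rho$, where $C_2=12C_1$.

If $e^{C_2/\rho}>n^{1/10}$, then $n\rho^2e^{-10C_2/\rho}$ is bounded by an absolute constant and there is nothing to prove. Otherwise $1/\rho\le\log n$, and so
$$
M\le Cn^{1/10}\log n,\qquad t\ge\frac{c\,n^{-1/5}}{\log n},\qquad(1+\beta)^M\le e^{C_2/\rho}\le n^{1/10}.
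$$
For large $n$, Lemma 8 applies and gives $Z\ge cne^{-C_2/\rho}\ge cn^{9/10}$. Hence $tZ\ge(M+1)^6n^{1/20}$. Moreover, $0.9D-2t\ge1.03\,\varepsilon$, and we can take $W=1-(1+\beta)^{-M}\le C_2/\rho$. Lemma 10, with $\theta=1/10$ and $\gamma=1/20$, yields $N\ge cn\rho^2e^{-C_2/\rho}/\log n$. ∎

### Proof of Theorem 6

Let $\sigma'=(\sigma+I/n)/2$ and $\varrho'=(\varrho+I/n)/2$, and measure the observable $\log\sigma'$. Its spectrum has diameter at most $\log(n+1)$. Under the null hypothesis, therefore, $\mathrm{tr}[(\sigma-\varrho)\log\sigma']\le\varepsilon^2/2$.

The channel maps $\sigma'$ to $\varrho'$, and unital channels do not decrease the von Neumann entropy $\mathsf S$. Under the alternative, the quantum Pinsker inequality gives
$$
\mathrm{tr}[(\sigma-\varrho)\log\sigma']=2\big(\mathrm{KL}(\varrho'\|\sigma')+\mathsf S(\varrho')-\mathsf S(\sigma')\big)\ge4\,d(\varrho',\sigma')^2>\varepsilon^2 .
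$$
Hoeffding's inequality proves the upper bound.

For the lower bound, take diagonal states and permutation matrices. Any measurement on copies of a diagonal state can be simulated from classical observations, so Theorem 2 applies. ∎

## 8. Proofs of the Lemmas

### Proof of Lemma 7

Let $\varphi(x)=\log\min\{x,b\}$ for $x>0$. Let $\Phi$ be the primitive of $\varphi$ that equals $x\log x-x$ on $(0,b]$. It is convex, so its Bregman divergence
$$
G(x,y)=\Phi(x)-\Phi(y)-\varphi(y)(x-y)
$$
is nonnegative. Put $p_i'=p_i+\eta/n$ and $q_i'=q_i+\eta/n$. The promise gives $\sum_i\Phi(p_i')=\sum_i\Phi(q_i')$, and hence
$$
\sum_iG(p_i',q_i')=-\sum_i\varphi(q_i')(p_i-q_i).\tag{3}
$$
Since $w_i=\varphi(q'_i)$, this says
$$
S(p)=\sum_iG(p_i',q_i').\tag{4}
$$

If $y\le b/R$ and $0<r\le R$, the tangent at $ry\le b$ gives $\Phi(x)\ge x\log(ry)-ry$. Therefore
$$
G(x,y)\ge(x-y)\log r-y(r-1-\log r).\tag{5}
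$$
This applies to $y=q_i'$ for every $i\notin H$.

Let $A_\pm=\{i\notin H:\pm(p_i-q_i)>0\}$ and $\Delta=(1-\eta)\varepsilon$. By assumption, $\sum_{A_\pm}|p_i-q_i|\ge\Delta$ for each sign. Put $s_+=\sum_{A_+}q_i'$ and $s_-=1+\eta-s_+$. Then $s_+>0$ and $s_-\ge\sum_{A_-}q_i'>\Delta$. Sum (5) over $A_+$ with $r=r_+\in[1,R]$, and over $A_-$ with $r=r_-\in(0,1]$. Since $r-1-\log r\ge0$, we obtain
$$
S(p)\ge\sum_\pm\big[\pm\Delta\log r_\pm-s_\pm(r_\pm-1-\log r_\pm)\big].
$$

If $s_++\Delta\le Rs_+$, choose $r_\pm=1\pm\Delta/s_\pm$. The right side becomes
$$
(1+\eta)\,\mathrm{kl}\Big(\frac{s_++\Delta}{1+\eta},\frac{s_+}{1+\eta}\Big)\ge\ell .
$$
Otherwise $s_+(R-1)<\Delta$, and we choose $r_+=R$ and $r_-=1$. Then $S(p)\ge\Delta(\log R-1)=\Delta L(\varepsilon)/\varepsilon\ge\ell$, because $L(\varepsilon)/\varepsilon$ is nondecreasing. ∎

### Proof of Lemma 8

Index the levels by $j=0,\dots,M$. Set
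$$
v_j=(1+\beta)^{-j},\qquad T=\frac n{8M^3(1+\beta)^M}\ge1,
$$
and let $s_j=\min\{j,M+1-j\}$ for $0\le j\le M+1$. For $1\le j\le M$, take $t_j=\lceil Ts_j^2/v_j\rceil$ pairs of coordinates on which $x=(v_{j-1},v_j)$ and $y=(v_j,v_{j-1})$. The total length is at most $4TM^3(1+\beta)^M=n/2$. The bound on $|y_i-x_i|$ and the value of $D$ can be read off from a single pair.

Put $f_j=t_jv_j$ and $f_0=f_{M+1}=0$. Then $Ts_j^2\le f_j\le Ts_j^2+1$, so $Z\ge\sum_jf_j\ge cTM^3$. This is the required bound on $Z$. For $0\le j\le M$,
$$
|\mu_j|=\beta|f_j-f_{j+1}|\le2\beta T(s_j+s_{j+1}),\qquad v_j|B_j|\ge f_j+f_{j+1}\ge\frac T2(s_j+s_{j+1})^2 .
$$
Hence $\chi\le8\beta^2T(M+1)/Z\le C\beta^2/M^2$. ∎

### Proof of Lemma 9

We use the chi-square method for mixtures (Ingster and Suslina, 2003). Let $q=x/Z$. Obtain $p$ from $y/Z$ by permuting the coordinates of each level uniformly at random, independently across levels. Then $p\in\Pi(q)$ and $d(p,q)=D$ always. Let $p'$ be an independent copy of $p$, and put $z=y-x$. Then
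$$
1+\chi^2\big(\mathbf E\,p^{\otimes m}\,\|\,q^{\otimes m}\big)=\mathbf E\Big(1+\sum_i\frac{(p_i-q_i)(p_i'-q_i)}{q_i}\Big)^m\le\prod_j\mathbf E\,e^{mY_j},
$$
where $Y_j=(Zv_j)^{-1}\sum_{i\in B_j}z_iz_{\pi_j(i)}$ and $\pi_j$ is a uniform permutation of $B_j$.

We have $\sum_j\mathbf EY_j=\chi$. A transposition changes $Y_j$ by at most $4\beta^2v_j/Z$. As in Maurey (1979), revealing $\pi_j$ one value at a time gives a martingale whose increments obey the same bound. Azuma's inequality gives
$$
\log\mathbf Ee^{mY_j}\le m\mathbf EY_j+8m^2\beta^4|B_j|v_j^2/Z^2 .
$$
Since $\sum_j|B_j|v_j^2\le Z$, the product above is at most $\exp(m\chi+8m^2\beta^4/Z)$. A valid test needs total variation at least $1/3$, hence chi-square divergence at least $4/9$. Therefore $m\chi+8m^2\beta^4/Z\ge\log(13/9)$. ∎

### Proof of Lemma 10

We identify multisets with integer-valued measures, and $\|\nu\|$ is the total mass of $|\nu|$. Put
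$$
\sigma_j=\sum_{i\in B_j}(\delta_{y_i}-\delta_{x_i}),\qquad F=\bar DZ=\sum_j(\mu_j)_+,\qquad\omega(z)=|z-1|+W.
$$
Then $\sum_j\sigma_j=0$ and $F\le tZ$. Also $F\le\sum_i(x_i-y_i)_+\le WZ$, because $y_i\ge(1-W)x_i$.

We need two auxiliary results. The first reproduces the moments of the $\sigma_j$ at a cost barely above $F$.

**Lemma 12.** *Let $0<\eta\le1/10$, and let $k\ge2$ be an integer. Put $w=W/\eta$, $h=W/\eta^2$ and $I=[(1-kh)_+^2,(1+kh)^2]$. There are signed measures $U_1,\dots,U_J$, supported on a common set of at most $J(k+2)$ points of $I$, such that*
$$
\sum_jU_j=0,\qquad\sum_j\int\omega\,d|U_j|\le C\eta F,
$$
*and such that $T_j=\frac{\mu_j}w(\delta_{1+w}-\delta_1)+U_j$ has the same moments of orders $0,\dots,k$ as $\sigma_j$. The constant $C$ is absolute.*

The second compares two fixed multisets. Let $\mathcal P(\alpha)$ be the law of the unordered collection of independent Poisson variables whose means form the multiset $\alpha$. Such laws have been compared through central limit theorems by Valiant and Valiant (2011a), and with product measures by Han and Niles-Weed (2024). We need a direct bound that allows for rounding errors.

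**Lemma 13.** *Let $0\le a<b$, and let $\mathcal A\subset[a,b]$ be a set of $A$ points. Let $r,k,K\ge1$ be integers and let $\kappa\ge(b-a)^2/b$. Assume that*
$$
\zeta:=2e^{\kappa/2}\sqrt{r(A+1)/K}\le\frac1{2A}.
$$
*Let $\alpha,\alpha'$ be multisets on $\mathcal A$ of equal size. Let $\nu$ be a signed measure on $\mathcal A$ whose moments of orders $0,\dots,k$ vanish. Then*
$$
\big\|\mathcal P(\alpha+K\delta_b)-\mathcal P(\alpha'+K\delta_b)\big\|\le C_r\Big[\zeta\,\|\alpha'-\alpha-\nu\|+\big(\zeta^{r+1}+e^{2\kappa r}2^{-k}\big)\|\nu\|\Big],
$$
*where $C_r$ depends only on $r$.*

**Step 1: the two priors.** Let $\eta$ be a sufficiently small absolute multiple of $\theta$, and set
$$
r=\lceil16/\gamma\rceil,\quad\kappa=\frac\gamma8\log n,\quad k=\Big\lceil\frac{2\kappa r+2\log n}{\log2}\Big\rceil,\quad K=\lceil J^5n^{\gamma/2}\rceil .
$$
In this proof $C$ is absolute, while $O(\cdot)$, $o(\cdot)$ and $c$ may depend on $\theta$ and $\gamma$. Apply Lemma 12, and let $z_*=\max I$. Let $\mathcal A\subset I$ consist of $1$, $1+w$, $z_*$, the values $v_j$ and the atoms of the $U_j$. Its size is $A=O(J\log n)$.

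For each $z\in\mathcal A\setminus\{z_*\}$, the numbers $T_j(\{z\})$ sum to zero over $j$. Taking differences of the integer parts of their partial sums replaces them by integers $\hat T_j(\{z\})$. These still sum to zero, and each has moved by at most one. Define $\hat T_j(\{z_*\})$ so that $\hat T_j$ has total mass zero, as $T_j$ does. Then $\sum_j\hat T_j=0$ and $\|\hat T_j-T_j\|\le2A$.

Write $\hat T_j=\hat T_j^+-\hat T_j^-$ for the Jordan decomposition, and put
$$
\alpha_j=\sum_{i\in B_j}\delta_{x_i}+\hat T_j^+,\qquad\alpha_j'=\sum_{i\in B_j}\delta_{y_i}+\hat T_j^- .
$$
Since $\alpha_j'-\alpha_j=\sigma_j-\hat T_j$, the multisets $\alpha_j$ and $\alpha'_j$ have equal size, and $\sum_j\alpha_j=\sum_j\alpha_j'$.

Reserve a block of $\|\alpha_j\|+K$ coordinates for each $j$. A *null vector* fills block $j$ with $\alpha_j+K\delta_{z_*}$ in some order, for every $j$. An *alternative vector* uses $\alpha_j'+K\delta_{z_*}$ instead. All these vectors are permutations of one another. Let $Z'$ be their common sum, and let $q$ be a fixed null vector divided by $Z'$. The two priors draw a uniformly random null vector or alternative vector, respectively, and divide it by $Z'$.

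**Step 2: the distances.** The entries added to $x$ form the multiset $\mathcal E=\sum_j(\hat T_j^++K\delta_{z_*})$. It satisfies
$$
\mathcal E\le\frac Fw(\delta_{1+w}+\delta_1)+\mathcal R,\qquad\mathcal R=\sum_j\big(|U_j|+|\hat T_j-T_j|+K\delta_{z_*}\big).
$$
We have $\max_I\omega=O(W\log^2n)$. Since $tZ\ge J^6n^\gamma$, it follows that $J(2A+K)\max_I\omega\le\eta WtZ$ for large $n$. Therefore $\int\omega\,d\mathcal R\le C\eta\min\{t,W\}Z$. Using $\omega\ge W$ and $z\le1+\omega(z)$, we obtain
$$
E:=\int\omega\,d\mathcal E\le(1+C\eta)tZ,\qquad\|\mathcal E\|\le C\eta Z,\qquad Z\le Z'\le(1+t+C\eta)Z .
$$
As $Z\le n/2$, the blocks occupy at most $n$ coordinates. The remaining coordinates get probability zero.

Let $o$ be the vector equal to $v_j$ on block $j$. Since $|z-v_j|\le\omega(z)$, every null vector is within $\ell_1$-distance $E$ of $o$. Every alternative vector is at $\ell_1$-distance at least $2DZ$ from $o$. Under the null prior, therefore,
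$$
d(p,q)\le E/Z'\le(1+\theta)t\le\tau .
$$
Under the alternative prior,
$$
d(p,q)\ge\frac{2DZ-E}{2Z'}\ge\frac{D-t}{1+t+C\eta}\ge(1-\theta)D-2t>\varepsilon .
$$

**Step 3: indistinguishability.** Put $\lambda=\kappa/(16k^2h^2)\ge c/(W^2\log n)$, and draw a Poisson number of observations with mean $\lambda Z'$. Given the vector, the counts are independent Poisson variables whose means are $\lambda$ times its entries. The interval $[a,b]=\lambda I$ satisfies
$$
(b-a)^2/b\le4(\sqrt b-\sqrt a)^2\le16\lambda k^2h^2=\kappa .
$$
Under either prior, the blocks are independent and the counts within a block are exchangeable. So the distance between the two laws of the data is at most the sum over $j$ of the distances between the laws of the unordered counts in block $j$.

Apply Lemma 13 to each block, after dilation by $\lambda$, with $\nu_j=\sigma_j-T_j$. For large $n$ we have $\zeta\le J^{-2}n^{-\gamma/8}$, so its hypothesis holds. Furthermore,
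$$
\|\alpha_j'-\alpha_j-\nu_j\|\le2A,\qquad\sum_j\|\nu_j\|\le Cn,\qquad\zeta^{r+1}+e^{2\kappa r}2^{-k}\le2n^{-2}.
$$
The total distance is thus $O(JA\zeta+1/n)=o(1)$.

On the other hand, $\lambda Z\ge cn^\gamma/\log n$, so at least $\lambda Z/2$ observations are drawn with probability $1-o(1)$. A valid test using at most $\lambda Z/2$ observations would separate the two laws by $1/3-o(1)$. Hence $N(n,\tau,\varepsilon)>\lambda Z/2$ for large $n$. ∎

### Proof of Lemma 11

For $0<r_-<1<r_+$, let $s$ solve $sr_++(1-s)r_-=1$, and put $\varepsilon'=s(r_+-1)$. The map $(r_+,r_-)\mapsto(s,\varepsilon')$ is a homeomorphism onto $\{s>0,\ \varepsilon'>0,\ s+\varepsilon'<1\}$. By continuity and density, we can choose $r_+=e^{a\xi}$ and $r_-=e^{-b\xi}$, with positive integers $a,b$ and $\xi>0$, such that
$$
\varepsilon'>\varepsilon,\qquad L':=\mathrm{kl}(s+\varepsilon',s)<(1+\theta/2)L(\varepsilon).
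$$

Let $g=a+b$. For $0\le i<g$, put $x_i^0=e^{-i\xi}$ and $y_i^0=x^0_{(i-a)\bmod g}$, and let $Z^0=\sum_ix_i^0$. Each ratio $y_i^0/x_i^0$ is $r_+$ or $r_-$. The two vectors have equal sums, so the coordinates with ratio $r_+$ carry a fraction $s$ of the mass of $x^0$. Hence
$$
\|x^0-y^0\|_1=2\varepsilon'Z^0,\qquad\sum_iy_i^0\log(y_i^0/x_i^0)=L'Z^0 .
$$
Extend both vectors by zero to all integers, and put $S_i=\sum_{l\le i}(x_l^0-y_l^0)$. These partial sums are nonnegative, because $x^0_0,\dots,x^0_{g-1}$ are in decreasing order. Summation by parts and the identity $\sum x_i^0\log x_i^0=\sum y_i^0\log y_i^0$ give
$$
\xi\sum_iS_i=\sum_{i=0}^{g-1}(x_i^0-y_i^0)\log x_i^0=L'Z^0.\tag{6}
$$

Set $T=ne^{-M\xi}(e^\xi-1)/(4g)$. Taking $C$ large in the statement, we may assume that $T\ge1$ and $1/T\le\theta L(\varepsilon)/(2M\xi)$. For $j=0,\dots,M-1$, concatenate $t_j=\lceil Te^{j\xi}\rceil$ copies of $e^{-j\xi}(x^0,y^0)$. The resulting pair has length at most $n/2$ and at most $M+g$ levels. It satisfies $D=\varepsilon'$ and $Z\ge MTZ^0\ge T$.

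Write $f_j=t_je^{-j\xi}\in[T,T+1]$. The level with value $e^{-l\xi}$ has
$$
\mu_l=\sum_jf_j\,(y^0-x^0)_{l-j}=T(S_{l-M}-S_l)+\sum_j(f_j-T)(y^0-x^0)_{l-j}.
$$
By (6), $\sum_l|\mu_l|\le2TL'Z^0/\xi+2MZ^0$. Therefore
$$
\bar D\le\frac{L'}{M\xi}+\frac1T\le\frac{(1+\theta)L(\varepsilon)}{M\xi}.\qquad∎
$$

### Proof of Lemma 12

Note that $I$ contains $[1-W,1+w]$. Let $G$ be a real polynomial of degree less than $k$, and write $\|G\|_I=\sup_I|G|$.

By Bernstein's growth inequality, a polynomial of degree at most $j$ that is bounded by one on $[-1,1]$ has modulus at most $(|z|+\sqrt{1+|z|^2})^j\le e^{j|z|}$ at any complex $z$. We apply this to $s\mapsto G((1+s)^2)$, which is bounded by $\|G\|_I$ on $[-kh,kh]$. Every complex $z$ can be written as $(1+s)^2$ with $|s|\le|z-1|$, by taking the square root with nonnegative real part. Hence $|G(z)|\le e^2\|G\|_I$ for $|z-1|\le h$. Cauchy's estimates give
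$$
|G'(z)|\le\frac{15\|G\|_I}h,\qquad|G''(z)|\le\frac{60\|G\|_I}{h^2}\qquad\text{for }|z-1|\le h/2.\tag{7}
$$
Let $I'=\{z\in I:|z-1|\ge W\}$. Comparing a point of $I\setminus I'$ with $1+W$ gives $\|G\|_I\le\|G\|_{I'}+30\eta^2\|G\|_I$. Thus $\|G\|_I\le2\|G\|_{I'}$.

Consider the linear functional
$$
\mathcal F_j(G)=\int(z-1)G(z)\,d\sigma_j(z)-\mu_jG(1+w).
$$
Put $P(z)=(z-1)G(z)$. By (7), $|P'(v_j)-G(1+w)|\le C\eta\|G\|_I$, and $|P''|\le C\|G\|_I/h$ on $[1-W,1]$. Taylor's formula at $v_j$ gives
$$
|\mathcal F_j(G)|\le C\Big(\eta|\mu_j|+\frac1h\sum_{i\in B_j}(y_i-x_i)^2\Big)\|G\|_{I'} .
$$
The quadratic term is controlled by another cancellation. Since $\sum_iy_i^2=\sum_ix_i^2$ and $\sum_j\mu_j=0$,
$$
\sum_i(y_i-x_i)^2=2\sum_ix_i(x_i-y_i)=2\sum_j(1-v_j)\mu_j\le2WF .
$$
So the norms of the $\mathcal F_j$ with respect to $\|\cdot\|_{I'}$ sum to at most $C\eta F$.

By the Hahn–Banach and Carathéodory theorems, $\mathcal F_j$ is integration against a signed measure $m_j$ on $I'$ that has at most $k+1$ atoms and satisfies $\|m_j\|=\|\mathcal F_j\|$. Define
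$$
U_j^0=\int\frac{\delta_z-\delta_1}{z-1}\,dm_j(z).
$$
Then $\int\omega\,d|U_j^0|\le3\|m_j\|$. Every polynomial of degree at most $k$ is a constant plus $(z-1)G(z)$. It follows that $\frac{\mu_j}w(\delta_{1+w}-\delta_1)+U_j^0$ has the same moments as $\sigma_j$ up to order $k$.

Summing over $j$ shows that the moments of $\sum_jU_j^0$ vanish up to order $k$. We may therefore take $U_1=U_1^0-\sum_jU_j^0$ and $U_j=U_j^0$ for $j\ge2$. This at most doubles the total cost. ∎

### Proof of Lemma 13

In this proof, a product of measures means their convolution with respect to the union of multisets. The norm $\|\cdot\|$ is submultiplicative. Let $P_z$ be the law of a one-element multiset whose element is Poisson with mean $z$, so that $\mathcal P(\alpha)=\prod_zP_z^{\alpha(z)}$. We expand around a common factor and use its powers for smoothing, as in Roos (2010).

Put $Q=P_b$ and $f_z=P_z-Q$. The Poisson formula defines $f_z$ for complex $z$ as well, and a direct computation gives
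$$
\sum_{l\ge0}\frac{|f_z(l)|^2}{Q(l)}=e^{|z-b|^2/b}-1.\tag{8}
$$

**Two estimates.** By (8) and Cauchy–Schwarz, for $1\le l\le r$ the entire function $z\mapsto f_z^l$ has norm at most $e^{2\kappa r}$ on the disc $|z-b|\le2(b-a)$. On $[a,b]$, it is therefore within $e^{2\kappa r}2^{-k}$ of its Taylor polynomial of degree $k$ at $b$. Consequently,
$$
\Big\|\sum_z\nu(z)f_z^l\Big\|\le e^{2\kappa r}2^{-k}\|\nu\|.\tag{9}
$$

Next, let $s=\lfloor K/(2r(A+1))\rfloor$. Since $\zeta\le1/2$, we have $K\ge16r(A+1)$ and $s\ge K/(4r(A+1))$. The measure $f_zQ^{s-1}$ is obtained by forgetting the order in the signed measure with density $s^{-1}\sum_{i\le s}(f_z/Q)(l_i)$ with respect to $Q^{\otimes s}$. The summands are independent and centered, so (8) gives
$$
\|f_zQ^{s-1}\|\le e^{\kappa/2}/\sqrt s\le\zeta\qquad(z\in\mathcal A).\tag{10}
$$

**Polynomial notation.** Introduce commuting variables $g_z$ for $z\in\mathcal A$. Define a linear map $\mathcal L$ on polynomials of degree at most $\|\alpha\|+K$ by
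$$
\mathcal L(g_{z_1}\cdots g_{z_j})=f_{z_1}\cdots f_{z_j}\,Q^{\|\alpha\|+K-j}.
$$
Under $\mathcal L$, a factor $1+g_z$ replaces one factor $Q$ by $P_z$. For a polynomial $\Psi$, let $|\Psi|$ be the sum of the absolute values of its coefficients, with a monomial of degree $j$ weighted by $\zeta^j$. This norm is submultiplicative.

Let $\alpha^0$ be a multiset on $\mathcal A$ with $\|\alpha^0\|\le\|\alpha\|$, and write $(1+g)^{\alpha^0}=\prod_z(1+g_z)^{\alpha^0(z)}$. Grouping each $f_z$ with $s-1$ factors $Q$ and using (10) gives
$$
\big\|\mathcal L\big((1+g)^{\alpha^0}\Psi\big)\big\|\le|\Psi|\qquad\text{if }\deg\Psi\le r(A+1).\tag{11}
$$
This grouping uses at most $K/2$ factors, so at least $r$ factors $Q$ remain. If $\deg\Psi\le rA$ and $1\le l\le r$, we can therefore also use (9) to get
$$
\Big\|\mathcal L\Big((1+g)^{\alpha^0}\Psi\sum_z\nu(z)g_z^l\Big)\Big\|\le|\Psi|\,e^{2\kappa r}2^{-k}\|\nu\|.\tag{12}
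$$

**Interpolation.** For $u\in[0,1]$, set
$$
E_u(g)=\sum_{i=0}^r\binom uig^i,\qquad\psi(g)=\sum_{l=1}^r\frac{(-1)^{l+1}}l\,g^l .
$$
These are the truncations of $(1+g)^u$ and $\log(1+g)$ at degree $r$. Thus $\partial_uE_u$ is the truncation of $E_u\psi$ at degree $r$. All coefficients of $E_u$ and $\psi$ have absolute value at most one, so
$$
|E_u|\le\frac1{1-\zeta},\qquad|\psi|\le2\zeta,\qquad|\partial_uE_u-E_u\psi|\le r^2\zeta^{r+1}.
$$

Let $\alpha_t=(1-t)\alpha+t\alpha'$ for $t\in[0,1]$. With $\{\cdot\}$ denoting the fractional part, define
$$
\Psi_t=\prod_{z\in\mathcal A}E_{\{\alpha_t(z)\}}(g_z),\qquad\Gamma(t)=\mathcal L\big((1+g)^{\lfloor\alpha_t\rfloor}\Psi_t\big).
$$
Because $E_0=1$ and $E_1=1+g$, the path $\Gamma$ is continuous and piecewise polynomial. Its endpoints are the two laws in the statement. Every subproduct of $\Psi_t$ has norm at most $(1-\zeta)^{-A}\le2$. Except at finitely many $t$,
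$$
\Gamma'(t)=\mathcal L\Big((1+g)^{\lfloor\alpha_t\rfloor}\Big[\Psi_t\sum_z(\alpha'-\alpha)(z)\,\psi(g_z)+\Xi_t\Big]\Big),
$$
where $\deg\Xi_t\le r(A+1)$ and $|\Xi_t|\le2r^2\zeta^{r+1}\|\alpha'-\alpha\|$.

Write $\alpha'-\alpha=\nu+\nu'$. Apply (12) to the part involving $\nu$, and (11) to the rest. This gives
$$
\|\Gamma'(t)\|\le2r\,e^{2\kappa r}2^{-k}\|\nu\|+4\zeta\|\nu'\|+2r^2\zeta^{r+1}\big(\|\nu\|+\|\nu'\|\big).
$$
Integrating over $[0,1]$ proves the lemma. ∎
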